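\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{cond}{Condition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\im}{\mathtt{i}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Sc}{\mathrm{sc}}

\begin{document}
\title{On Scattering by Arbitrary Jordan Boundaries for Operators of Divergence Form and Applications to Inverse Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering in the plane by an inhomogeneity whose conductivity jumps across its boundary. Cakoni and Xiao proved that a straight convex corner scatters an incident wave unless its aperture is a multiple of $\pi/m$, where $m$ is determined by the Taylor expansion of the wave at the vertex. We show that these corners are the only exceptions among all singularities. The boundary may be any Jordan curve. If a wave is not scattered, then each point with an isotropic conductivity jump is a corner of aperture $l\pi/m$ with $1\le l\le 2m$, and its two sides are $C^{1,\beta}$ arcs when the conductivity is H\"older continuous. We assume no rectifiability, sign or transversality condition. The only waves excluded are constant multiples of real waves that have a nonzero critical value at the point. This exclusion is necessary: we construct a non-scattering Lipschitz inhomogeneity whose boundary oscillates log-periodically and has no tangent cone. As an application, one far field pattern determines the shape of an inhomogeneity with a nowhere smooth boundary.
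\end{abstract}

\noindent{\bf Key words:} corner scattering, non-scattering wave numbers, free boundary regularity, conformal mapping, shape determination

\noindent{\bf AMS subject classifications:} 35P25, 35R35, 35R30, 35J25, 30C35

\section{Introduction}

A wave number is non-scattering for an inhomogeneous medium if some incident wave produces no scattered field outside the medium. Such a number is a transmission eigenvalue, and real transmission eigenvalues exist for very general media \cite{CCH}. Non-scattering requires in addition that one component of the eigenfunction continue across the boundary as a solution of the Helmholtz equation. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a corner can prevent this. For media with contrast only in the lower order term, their result was extended to other corners in \cite{PSV,EH} and to more general singularities in \cite{CV,SS}.

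Cakoni and Xiao \cite{CX} considered contrast in both terms. As in their paper, we call the leading coefficient the conductivity and the lower order coefficient the potential. Their main result \cite[Theorem 5.1]{CX} concerns a straight convex corner of aperture $\psi_0$ in the plane, with a scalar conductivity that jumps at the vertex and with Sobolev regularity of both coefficients nearby. Suppose that the incident wave vanishes at the vertex, or that its gradient does not. Then the wave is scattered unless $\psi_0=l\pi/m$ for an integer $l$, where $m-1$ is the order of vanishing of the gradient. Xiao \cite{Xiao} removed the convexity assumption, and Kow, Salo and Shahgholian \cite{KSS2} obtained a version for piecewise $C^1$ boundaries. Non-scattering corners with these apertures do exist \cite{CVX,KSS1,CHLX}.

All of these theorems presuppose a corner. The results for other singularities require both some initial regularity and a non-degenerate wave. Cakoni, Vogelius and Xiao \cite{CVX} start from a $C^{1,\alpha}$ boundary with $\nu\cdot(A-I)\nabla u^{\In}\neq0$, where $A$ is the conductivity and $\nu$ the normal, and they ask whether a Lipschitz boundary would suffice. Lipschitz boundaries are treated in \cite{KSS1} when this quantity has one sign and stays away from zero. That condition fails at some boundary points even for a plane wave; see the discussion in \cite{HV}. The survey \cite{KSS3} lists boundary regularity in the presence of vanishing or sign-changing data among the open problems of the subject.

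In this paper we prove the theorem of Cakoni and Xiao without assuming that there is a corner. The boundary is an arbitrary Jordan curve, the potential is only bounded, and the conductivity only has to approach a scalar limit different from one, at a power rate, at the point in question. Theorem~\ref{thm:main} states that a wave satisfying the hypothesis of \cite{CX} is scattered unless this point is a corner of aperture $l\pi/m$ with $1\le l\le 2m$. Thus spirals, outward cusps, oscillating corners and fractal points all scatter. For H\"older continuous conductivities, a boundary that does not scatter such a wave is a finite union of $C^{1,\beta}$ arcs (Corollary~\ref{cor:global}). The theorem also holds for anisotropic conductivities wherever $(A-I)\nabla u^{\In}\ne0$, which answers the question of \cite{CVX} in the plane.

We also weaken the hypothesis on the wave. It fails only when the wave is real up to a constant factor and has a nonzero critical value at the point. It is natural to ask whether this last exclusion can be removed, so that every non-scattering boundary would be a curvilinear polygon. Theorem~\ref{thm:osc} shows that it cannot, even for a constant conductivity, a Lipschitz potential and a Lipschitz domain. Moreover, every aperture allowed by Theorem~\ref{thm:main} occurs. Our application to inverse scattering, Theorem~\ref{thm:uni}, shows that one far field pattern determines an inhomogeneity whose boundary contains no $C^1$ arc, among all such inhomogeneities and without knowledge of the coefficients.

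Our approach is to transplant the problem to a half-plane by the Riemann map. This idea goes back to Alessandrini and Isakov \cite{AI}, who treated the static problem with constant conductivity, and our conclusion resembles Sakai's theorem on Schwarz functions \cite{Sak}. It is remarked in \cite{CVX} that the conformal argument of \cite{AI} does not work for the scattering problem. Indeed, at positive frequency the transplanted equations contain a source that is a priori only integrable, and it can be more singular than a quadratic gradient term at a critical point of the wave. The main new step is Lemma~\ref{lem:key}, which shows that this source is a small perturbation at all small scales. Its proof combines Hardy's inequality with test functions of the kind used for $L^1$ data in \cite{BG}. The iteration that follows uses standard ideas of Campanato and of Bers \cite{Bers}.

Section~\ref{form} formulates the problem. Section~\ref{half} collects linear estimates on half-discs, which are used in Section~\ref{local} to analyze the Riemann map. Section~\ref{scat} contains the main theorem and the examples, and Section~\ref{applic} the application to inverse scattering.

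\section{Formulation of the scattering problem}\label{form}

We identify $\RR^2$ with $\CC$. Let $D$ be the interior of a closed Jordan curve, which may be non-rectifiable and may have positive area. Let $A$ be a bounded, measurable, real symmetric and uniformly positive definite matrix function, and let $c\in L^\infty(\RR^2)$ be real. We assume that $A=I$ and $c=1$ almost everywhere in $\RR^2\setminus D$. For $k>0$, the total field $u=u^{\In}+u^{\Sc}\in H^1_{loc}(\RR^2)$ satisfies
\begin{equation}\label{eq:scat}
\nabla\cdot A\nabla u+k^2cu=0\quad\text{in }\RR^2 .
\end{equation}
Here $u^{\In}\not\equiv0$ is an entire solution of $\Delta u^{\In}+k^2u^{\In}=0$, and $u^{\Sc}$ satisfies the Sommerfeld radiation condition. We say that $u^{\In}$ is \emph{not scattered} by $(A,c,D)$ if the far field pattern of $u^{\Sc}$ vanishes. By Rellich's lemma and analyticity, this means that $u^{\Sc}=0$ in $\RR^2\setminus\overline D$.

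\subsection{A consequence of the non-scattering phenomenon}

Let $B$ be a disc centered at a point $x_0\in\partial D$. If $u^{\In}$ is not scattered, then $u\in H^1(B)$ and $v=u^{\In}$ solve the local problem
\begin{equation}\label{eq:loc}
\nabla\cdot A\nabla u+k^2cu=0,\quad \Delta v+k^2v=0\quad\text{in }B,\qquad u=v\ \text{ in }B\setminus\overline D,\qquad v\not\equiv0 .
\end{equation}
Our analysis uses only \eqref{eq:loc}, so the shape of the inhomogeneity away from $x_0$ plays no role.

\begin{lem}\label{lem:id}
Let $(u,v)$ be a real solution of \eqref{eq:loc}, and put $w=u-v$, $Y=(A-I)\nabla v$ and $f=k^2(cu-v)$. Then $w$ is locally H\"older continuous in $B$ and vanishes on $B\setminus D$. Moreover,
\begin{equation}\label{eq:id}
\int_D(A\nabla w+Y)\cdot\nabla\phi\,dx=\int_Df\phi\,dx
\end{equation}
for every $\phi\in H^1(D)$ that vanishes outside a compact subset of $B$.
\end{lem}

\begin{proof}
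H\"older continuity follows from the De Giorgi--Nash--Moser theorem \cite[Theorem 8.24]{GT}. Every point of $\partial D$ is a limit of exterior points, so $w=0$ on $B\setminus D$, and $\nabla w=0$ almost everywhere on this set. Subtracting the weak forms of the two equations gives \eqref{eq:id} for $\phi\in C_c^\infty(B)$. By a theorem of Lewis \cite{Lew}, the restrictions of functions in $C^\infty(\RR^2)$ are dense in $H^1(D)$ for every bounded Jordan domain $D$. We approximate a general $\phi$ in this way, and multiply the approximants by a function in $C_c^\infty(B)$ that equals one near the support of $\phi$.
\end{proof}

\section{Harmonic approximation on half-discs}\label{half}

We write $\zeta=\xi+\im t$ and $\HH=\{t>0\}$. For $\xi\in\RR$ let $B_r(\xi)$ be the disc of radius $r$ about $\xi$, let $B_r^+(\xi)=B_r(\xi)\cap\HH$ and $B_r^+=B_r^+(0)$, and put
\[
\|F\|_{\xi,r}=\Big(\frac1{|B_r^+|}\int_{B_r^+(\xi)}|F|^{3/2}\Big)^{2/3}.
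\]
The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on the centers and radii involved. If $F$ is holomorphic, the Cauchy estimates give
\begin{equation}\label{eq:cauchy}
|F(\xi+\im t)|+t|F'(\xi+\im t)|\lesssim\|F\|_{\xi,2t}.
\end{equation}

A \emph{model pair} on $B_r(\xi)$ is a pair $h=(h_1,h_2)$ of real harmonic functions, with $h_1$ odd and $h_2$ even in $t$. The homogeneous parts of its Taylor series at $\xi$ are again model pairs. For a $2\times 2$ matrix function $F$, let $d_{\xi,r}(F)$ be the infimum of $\|F-\nabla h\|_{\xi,r}$ over all model pairs on $B_r(\xi)$.

\begin{lem}\label{lem:approx}
Let $U=(U_1,U_2)\in H^1(B_r^+(\xi))^2$, with $U_1=0$ on the real axis. Let $R\in L^2$ be a vector field and $f\in L^1$. Suppose that
\begin{equation}\label{eq:sys}
\int_{\HH}(\nabla U_j+R)\cdot\nabla\psi=\int_{\HH}f\psi,\qquad j=1,2,
\end{equation}
for all $\psi\in C_c^\infty(B_r(\xi))$, where for $j=1$ we use only those $\psi$ that vanish on the real axis. Then
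\[
d_{\xi,r}(\nabla U)\lesssim\|R\|_{\xi,r}+r^{-1}\|f\|_{L^1(B_r^+(\xi))}.
\]
\end{lem}

\begin{proof}
Extend $U_1$ oddly and $U_2$ evenly in $t$. Testing with $\psi(\zeta)\mp\psi(\bar\zeta)$ shows that $-\Delta U_j=\nabla\cdot R_j+f_j$ in $B_r(\xi)$, where $R_j$ and $f_j$ are reflections of $R$ and $f$, and the right side has the parity of $U_j$. Extend $R_j$ and $f_j$ by zero, and let $e_j$ be the Newtonian potential of $\nabla\cdot R_j+f_j$. Then $U-(e_1,e_2)$ is a model pair. The required bound for $\|\nabla e_j\|_{\xi,r}$ follows from the Calder\'on--Zygmund inequality in $L^{3/2}$ and from Young's inequality, since $|\zeta|^{-1}\in L^{3/2}_{loc}$.
\end{proof}

\begin{lem}\label{lem:iter}
Let $F\in L^{3/2}(B^+_{\bar r}(\xi))$, let $K\ge0$, and put $K'=K+\|F\|_{\xi,\bar r}$.
\begin{enumerate}
\item For each $\kappa>0$ there are $\varepsilon_\kappa,C_\kappa>0$ with the following property. If $d_{\xi,r}(F)\le\varepsilon_\kappa\|F\|_{\xi,2r}+K$ for all $r\le\bar r/2$, then $\|F\|_{\xi,r}\le C_\kappa(\bar r/r)^\kappa K'$ for all $r\le\bar r$.
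\item Let $\mu>0$ be a non-integer, and suppose that $d_{\xi,r}(F)\le Kr^\mu$ for all $r\le\bar r$. Then there is a polynomial model pair $h$, with $\nabla h$ zero or of degree less than $\mu$, such that $\|F-\nabla h\|_{\xi,r}\le C(\mu,\bar r)K'r^\mu$ for all $r\le\bar r/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $\xi$ from the notation. A model pair on $B_r$ satisfies $\sup_{B_{r/2}}|\nabla h|\lesssim\|\nabla h\|_r$. Hence there is an absolute constant $C_0\ge1$ such that
\[
\|F\|_{2\theta r}\le C_0\big(\|F\|_{2r}+\theta^{-4/3}d_r(F)\big),\qquad 0<\theta\le1/4 .
\]
Choose $\theta$ with $2C_0\le\theta^{-\kappa}$ and put $\varepsilon_\kappa=\theta^{4/3}$. Then $\|F\|_{\theta r}\le\theta^{-\kappa}\|F\|_r+C_0\theta^{-4/3}K$ for $r\le\bar r$, and iteration proves the first assertion.

For the second, put $r_j=2^{-j}\bar r$ and choose model pairs $h^j$ on $B_{r_j}$ with $\|F-\nabla h^j\|_{r_j}\le2K'r_j^\mu$. Let $g_0=\nabla h^0$ and $g_j=\nabla h^j-\nabla h^{j-1}$ for $j\ge1$. Interior estimates give $|\nabla^ig_j|\lesssim K'r_j^{\mu-i}$ on $B_{r_j/2}$. Let $n=\lfloor\mu\rfloor$, and let $P_j$ be the Taylor polynomial of $g_j$ of degree $n$. Since $n<\mu$, the series $P=\sum_jP_j$ converges, and $P$ is the gradient of a polynomial model pair. On $B_{r_J/2}$ we have
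\[
|\nabla h^J-P|\le\sum_{j\le J}|g_j-P_j|+\sum_{j>J}|P_j|
\lesssim K'\sum_{j\le J}r_j^{\mu-n-1}r_J^{n+1}+K'\sum_{j>J}r_j^{\mu-n}r_J^{n}\lesssim K'r_J^\mu ,
\]
which proves the assertion.
\end{proof}

\section{Local analysis of solutions near a boundary point}\label{local}

In this section we study \eqref{eq:id} in the following normalized form. The reduction to it is carried out in Section~\ref{scat}.

\begin{cond}\label{cond}
The origin lies on $\partial D$, and $B$ is a disc about the origin of radius at most one. The real function $w\in H^1(B)\cap C^{0,\sigma}(B)$, where $0<\sigma<1$, vanishes on $B\setminus D$ and satisfies \eqref{eq:id} for all $\phi$ as in Lemma~\ref{lem:id}. For some integer $m\ge1$ and some $b\in\CC\setminus\{0\}$, with $H(x)=\Re(bx^m)$, the data satisfy
\begin{equation}\label{eq:data}
|A-I|\lesssim|x|^\sigma,\qquad|Y-\nabla H|\lesssim|x|^{m-1+\sigma},\qquad|f|\lesssim|w|+|x|^{m-1}
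\end{equation}
almost everywhere in $D\cap B$.
\end{cond}

Assume Condition~\ref{cond} throughout the section, and put
\[
V=(V_1,V_2)=(w,\,w+H),\qquad R=(A-I)\nabla w+Y-\nabla H .
\]
Then $|\nabla V|$ is comparable to $|\nabla w|+|x|^{m-1}$, and hence
\begin{equation}\label{eq:R}
|R|\lesssim|x|^\sigma|\nabla V|,\qquad |V|\lesssim|x|^\sigma .
\end{equation}
Since $H$ is harmonic, \eqref{eq:id} gives
\begin{equation}\label{eq:V}
\int_D(\nabla V_j+R)\cdot\nabla\phi\,dx=\int_Df\phi\,dx,\qquad j=1,2,
\end{equation}
where for $j=1$ we require in addition that $\phi\in H_0^1(D)$. Thus $V_1$ solves a Dirichlet problem and $V_2$ a Neumann problem.

Let $z:\HH\to D$ be a conformal map. By Carath\'eodory's theorem \cite{Pom}, it extends to a homeomorphism of $\overline\HH\cup\{\infty\}$ onto $\overline D$, and we arrange that $z(0)=0$. For small $r$ define
\[
\varepsilon(r)=\sup_{B_r^+}|z|^{\sigma/m},
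\]
which tends to zero with $r$. Near the origin put
\[
\hat V=V\circ z,\qquad \hat R=\overline{z'}\,(R\circ z),\qquad\hat f=|z'|^2(f\circ z),\qquad G=bz^m ,
\]
where vectors are regarded as complex numbers. The Dirichlet integral is conformally invariant, so $\hat V\in H^1$, and $\psi\circ z^{-1}$ is admissible in \eqref{eq:V} when $\psi$ is smooth and supported near the origin. Therefore $(\hat V,\hat R,\hat f)$ satisfies \eqref{eq:sys} on all small half-discs near the origin. The Riemann map is recovered from $\hat V$ through
\[
\hat V_2-\hat V_1=\Re G,\qquad\text{so that}\qquad |G'|\lesssim|\nabla\hat V| .
\]

\begin{lem}\label{lem:key}
There is $r_0>0$ such that, for all $\xi\in\RR$ and $r>0$ with $|\xi|+2r\le r_0$,
\[
d_{\xi,r}(\nabla\hat V)\lesssim\varepsilon(|\xi|+2r)\,\|\nabla\hat V\|_{\xi,2r}.
\]
\end{lem}

\begin{proof}
Write $\varepsilon=\varepsilon(|\xi|+2r)$ and $J=r\|\nabla\hat V\|_{\xi,2r}$. By \eqref{eq:R} we have $|\hat R|\lesssim\varepsilon|\nabla\hat V|$ on $B_r^+(\xi)$. In view of Lemma~\ref{lem:approx}, it remains to show that $\|\hat f\|_{L^1(B_r^+(\xi))}\lesssim\varepsilon J$.

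Choose $\hat\eta\in C_c^\infty(B_{2r}(\xi))$ with $0\le\hat\eta\le1$, $\hat\eta=1$ on $B_r(\xi)$ and $|\nabla\hat\eta|\lesssim1/r$. Put $\eta=\hat\eta\circ z^{-1}$ and
\[
S=\int_D\eta^2|f|\,dx .
\]
This number is finite and bounds $\|\hat f\|_{L^1(B_r^+(\xi))}$. Conformal invariance and Poincar\'e's inequality for $\hat V_1$, which vanishes on the real axis, give
\begin{equation}\label{eq:J}
\int_D\big(|\nabla\eta||\nabla V|+|\nabla\eta|^2|w|\big)dx\lesssim\int_{B_{2r}^+(\xi)}\Big(\frac{|\nabla\hat V|}{r}+\frac{|\hat V_1|}{r^2}\Big)\lesssim J .
\end{equation}

Let $\delta=1/m$ and $\lambda>0$, and define
\[
\Lambda=(|V|^2+\lambda^2)^{1/2},\qquad T=\Lambda^{\delta-1}V .
\]
The Jacobian matrix of the map $V\mapsto T$ is symmetric, with eigenvalues between $\delta\Lambda^{\delta-1}$ and $\Lambda^{\delta-1}$. Consequently
\[
\sum_j\nabla V_j\cdot\nabla T_j\ge\delta\Lambda^{\delta-1}|\nabla V|^2,\qquad|\nabla T|\le\Lambda^{\delta-1}|\nabla V| .
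\]
On the support of $\eta$ we also have $|T|\le|V|^\delta\lesssim\varepsilon$ and $|R|\lesssim\varepsilon|\nabla V|$. The functions $\eta^2T_j$ belong to $H^1(D)\cap C(\overline D)$. The first of them vanishes on $\partial D$, and so belongs to $H^1_0(D)$. We use them in \eqref{eq:V} and add the two identities. If $r_0$ is small, the terms $\eta^2R\cdot\nabla T_j$ can be absorbed, and \eqref{eq:J} yields
\begin{equation}\label{eq:energy}
\int_D\eta^2\Lambda^{\delta-1}|\nabla V|^2\,dx\lesssim\varepsilon(J+S),
\end{equation}
uniformly in $\lambda$.

The set $\RR^2\setminus D$ is connected and unbounded and contains the origin, so it meets every circle about the origin. Wirtinger's inequality on these circles gives Hardy's inequality
\[
\int_D\frac{g^2}{|x|^2}\,dx\le4\int_D|\nabla g|^2\,dx,\qquad g\in H_0^1(D).
\]
We apply it to $g=\eta w\Lambda^{(\delta-1)/2}$. Since $|w|\le|V|\le\Lambda$,
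\[
|\nabla g|^2\lesssim\eta^2\Lambda^{\delta-1}|\nabla V|^2+|\nabla\eta|^2|w||V|^\delta .
\]
Together with \eqref{eq:J} and \eqref{eq:energy}, this shows that
\begin{equation}\label{eq:hardy}
\int_D\eta^2\Lambda^{\delta-1}\Big(|\nabla V|^2+\frac{w^2}{|x|^2}\Big)dx\lesssim\varepsilon(J+S).
\end{equation}

Finally put $\omega=|w|+|x|^m$. The expression in parentheses in \eqref{eq:hardy} is at least a constant times $\omega^2/|x|^2$, while $\Lambda\lesssim\omega+\lambda$. Letting $\lambda\to0$, we obtain
\[
\int_D\eta^2\omega^{1+\delta}|x|^{-2}\,dx\lesssim\varepsilon(J+S).
\]
But $\omega^\delta\ge|x|$, so \eqref{eq:data} gives $\omega^{1+\delta}|x|^{-2}\ge\omega/|x|\gtrsim|f|$. Hence $S\lesssim\varepsilon(J+S)$. For small $r_0$ this implies $S\lesssim\varepsilon J$.
\end{proof}

\begin{prop}\label{prop:exp}
There are $l\in\{1,\dots,2m\}$, $b_0\in\CC\setminus\{0\}$ and $\beta>0$ such that
\begin{equation}\label{eq:exp}
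z(\zeta)=b_0\zeta^{l/m}\big(1+O(|\zeta|^\beta)\big)\qquad\text{as }\zeta\to0\text{ in }\overline\HH .
\end{equation}
Moreover, for each $\kappa\in(0,1)$ and all small $r$,
\begin{equation}\label{eq:bounds}
\|\nabla\hat V\|_{0,r}\lesssim r^{l-1},\qquad|G'(\zeta)|\lesssim(r/t)^\kappa r^{l-1}\quad\text{for }\zeta\in\HH,\ |\zeta|\le r .
\end{equation}
\end{prop}

\begin{proof}
We first show that $z$ is H\"older continuous at the origin. Fix $\kappa\in(0,1)$. If $r$ is small, depending on $\kappa$, then Lemma~\ref{lem:key} allows us to apply the first part of Lemma~\ref{lem:iter} with $K=0$ and $\bar r=2r$ at every $\xi\in[-r,r]$. We obtain
\begin{equation}\label{eq:morrey}
\|\nabla\hat V\|_{\xi,s}\lesssim(r/s)^\kappa\|\nabla\hat V\|_{0,3r},\qquad|\xi|\le r,\quad 0<s\le2r .
\end{equation}
By \eqref{eq:cauchy},
\begin{equation}\label{eq:Gprime}
|G'(\zeta)|\lesssim(r/t)^\kappa\|\nabla\hat V\|_{0,3r},\qquad\zeta\in\HH,\quad|\zeta|\le r .
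\end{equation}
Let $\gamma_\zeta$ be the path that runs straight from $0$ to $\im|\zeta|$ and then along a circle about the origin to $\zeta$. The integral of $t^{-\kappa}$ along $\gamma_\zeta$ is $O(|\zeta|^{1-\kappa})$. Keeping $r$ fixed in \eqref{eq:Gprime}, we find $|G(\zeta)|\lesssim|\zeta|^{1-\kappa}$. Hence $\varepsilon(r)\lesssim r^\alpha$ for some $\alpha\in(0,1)$, which we take to be irrational, and
\begin{equation}\label{eq:gain}
d_{0,r}(\nabla\hat V)\lesssim r^\alpha\|\nabla\hat V\|_{0,2r}.
\end{equation}

Next, univalence limits the order of vanishing of $\hat V$. Koebe's distortion theorem \cite{Pom} gives $|z'(\im t)|\gtrsim t$ for $t\le1$. The one-quarter theorem then gives $|z(\im t)|\ge\operatorname{dist}(z(\im t),\partial D)\gtrsim t^2$. Thus $|G'(\im t)|\gtrsim t^{2m-1}$, and by \eqref{eq:cauchy}
\begin{equation}\label{eq:lower}
\|\nabla\hat V\|_{0,r}\gtrsim r^{2m-1}.
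\end{equation}

Suppose that $\|\nabla\hat V\|_{0,r}\lesssim r^{\mu-\alpha}$, where $\mu$ is an odd positive multiple of $\alpha/2$. This is true for $\mu=\alpha/2$ by \eqref{eq:morrey}. By \eqref{eq:gain} and the second part of Lemma~\ref{lem:iter}, there is a polynomial model pair $h$ with $\|\nabla\hat V-\nabla h\|_{0,r}\lesssim r^\mu$. If $\nabla h=0$, we repeat the argument with $\mu+\alpha$. By \eqref{eq:lower}, we reach $\nabla h\ne0$ after finitely many steps. The lowest nonconstant homogeneous part of $h$ has the form
\[
h_*=(p_1\Im\zeta^l,\ p_2\Re\zeta^l),\qquad (p_1,p_2)\in\RR^2\setminus\{0\},\quad 0\le l-1<\mu .
\]
Therefore, for some $\beta_1>0$,
\begin{equation}\label{eq:lead}
\|\nabla\hat V-\nabla h_*\|_{0,r}\lesssim r^{l-1+\beta_1}.
\end{equation}
This and \eqref{eq:Gprime} prove \eqref{eq:bounds}. Comparison with \eqref{eq:lower} shows that $l\le2m$.

It remains to obtain a pointwise expansion. Let $E=G-(p_2+\im p_1)\zeta^l$. Taking the difference of the two components in \eqref{eq:lead} gives $\|E'\|_{0,r}\lesssim r^{l-1+\beta_1}$. For $|\zeta|\le r$, \eqref{eq:cauchy} and \eqref{eq:bounds} now give, respectively,
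\[
|E'(\zeta)|\lesssim(r/t)^{4/3}r^{l-1+\beta_1}\qquad\text{and}\qquad|E'(\zeta)|\lesssim(r/t)^{1/3}r^{l-1}.
\]
The geometric mean of these bounds is $(r/t)^{5/6}r^{l-1+\beta_1/2}$. Integrating it along $\gamma_\zeta$ with $r=|\zeta|$, we obtain $|E(\zeta)|\lesssim|\zeta|^{l+\beta_1/2}$. By continuity this also holds for real $\zeta$. The function $z(\zeta)/\zeta^{l/m}$ is continuous on a punctured closed half-disc, which is connected, and its $m$-th power equals $(p_2+\im p_1)/b+O(|\zeta|^{\beta_1/2})$. This proves \eqref{eq:exp}.
\end{proof}

\begin{prop}\label{prop:arcs}
Assume in addition that $A=aI$ with $a\in C^{0,\sigma}(\overline D\cap B)$, and that for all small $\rho$
\begin{equation}\label{eq:Y}
|Y(x)-Y(y)|\lesssim\rho^{m-1-\sigma}|x-y|^\sigma,\qquad x,y\in\overline D,\quad|x|,|y|\le\rho .
\end{equation}
Then for small $r$ the arcs $z([0,r])$ and $z([-r,0])$ are regular and of class $C^{1,\beta}$ up to the origin, for some $\beta>0$.
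\end{prop}

\begin{proof}
For small $r$ put $\rho=r^{l/m}$ and
\[
z_r(\zeta)=\rho^{-1}z(r\zeta),\quad w_r=\rho^{-m}w(\rho z_r),\quad a_r=a(\rho z_r),\quad Y_r=\rho^{1-m}Y(\rho z_r),
\]
and $f_r=\rho^{2-m}|z_r'|^2f(\rho z_r)$. Then \eqref{eq:id} becomes
\[
\int_\HH\big(a_r\nabla w_r+\overline{z_r'}\,Y_r\big)\cdot\nabla\psi=\int_\HH f_r\psi .
\]
All bounds below are uniform in $r$. On $\{\zeta\in\HH:1/4<|\zeta|<4\}$, Proposition~\ref{prop:exp} with $\kappa=1/20$ shows that $|z_r|$ is bounded above and below, that $|z_r'|\lesssim t^{-1/20}$, and that $w_r$ is bounded in $W^{1,3/2}\subset L^6$. Since $|z_r'|^2$ is bounded in $L^6$ and $|f_r|\lesssim|z_r'|^2(|w_r|+1)$, the function $f_r$ is bounded in $L^3$.

Fix a real $\xi$ with $1/2\le|\xi|\le3$. On $B_{1/8}^+(\xi)$, the bound for $z_r'$ implies that $z_r$ is bounded in $C^{0,1/2}$. Hence $a_r$ and $Y_r$ are bounded in $C^{0,\sigma/2}$. By \eqref{eq:data}, both $a_r$ and $|Y_r|$ are bounded away from zero. The pair
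\[
U=\Big(a_r(\xi)w_r,\ a_r(\xi)w_r+\Re\big(\overline{Y_r(\xi)}\,z_r\big)\Big)
\]
has $|\nabla U|$ comparable to $|\nabla w_r|+|z_r'|$. It satisfies \eqref{eq:sys} with source $f_r$ and with vector field
\[
(a_r-a_r(\xi))\nabla w_r+\overline{z_r'}\,(Y_r-Y_r(\xi)).
\]
Lemma~\ref{lem:approx} gives
\[
d_{\xi,s}(\nabla U)\lesssim s^{\sigma/2}\|\nabla U\|_{\xi,s}+s^{1/3},\qquad s\le1/8 .
\]
By the first part of Lemma~\ref{lem:iter}, with a small fixed $\bar r$, we have $\|\nabla U\|_{\xi,s}\lesssim s^{-\sigma/4}$. Thus $d_{\xi,s}(\nabla U)\lesssim s^{\sigma/4}$. By the second part, $\nabla U$ differs from a constant by $O(s^{\sigma/4})$ in the norm $\|\cdot\|_{\xi,s}$. The same is then true of $z_r'$, and \eqref{eq:cauchy} yields
\[
|z_r''(\xi+\im t)|\lesssim t^{\sigma/4-1}\qquad\text{for small }t.
\]
Integration along vertical and horizontal segments shows that $z_r$ is bounded in $C^{1,\sigma/4}(\mathcal I)$, where $\mathcal I=[-2,-1]\cup[1,2]$.

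By \eqref{eq:exp}, $z_r-b_0\zeta^{l/m}$ tends to zero uniformly on $\mathcal I$ like a power of $r$. By interpolation, it is $O(r^{\beta'})$ in $C^{1,\beta'}(\mathcal I)$ for some $\beta'>0$. Scaling back, we see that $z'(\xi)/\xi^{l/m-1}$ is H\"older continuous on each side of the origin, with limit $b_0l/m\ne0$. Therefore $|\xi|^{l/m}$ is a regular parameter on each of the two arcs, and the derivative of $z$ with respect to it is H\"older continuous.
\end{proof}

\section{Scattering by inhomogeneities with Jordan boundaries}\label{scat}

\subsection{Preliminaries}

\begin{defn}
Let $x_0\in\partial D$, and let $\Gamma_+$ and $\Gamma_-$ be short arcs of $\partial D$ issuing from $x_0$ on its two sides. Choose a continuous branch of $\arg(x-x_0)$ on $\overline D\setminus\{x_0\}$. We call $x_0$ a \emph{corner of aperture $\psi_0$} if this branch has finite limits at $x_0$ along $\Gamma_+$ and $\Gamma_-$, and the limits differ by $\psi_0\ge0$. The corner is \emph{of class $C^{1,\beta}$} if $\Gamma_\pm$ are regular $C^{1,\beta}$ arcs up to $x_0$.
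\end{defn}

A $C^{1,\beta}$ corner of aperture $\pi$ is thus a point near which $\partial D$ is a $C^{1,\beta}$ curve. The apertures $0$ and $2\pi$ correspond to outward and inward cusps.

\begin{defn}\label{def:order}
Let $v\not\equiv0$ solve the Helmholtz equation in a disc about $x_0$. We call $x_0$ an \emph{antinode} of $v$ if $v(x_0)\ne0$, $\nabla v(x_0)=0$ and $v/v(x_0)$ is real valued. If $x_0$ is not an antinode, the \emph{order} $m$ of $v$ at $x_0$ is defined as follows.
\begin{enumerate}
\item If $\nabla v(x_0)\ne0$, then $m=1$.
\item If $v(x_0)=0$, then $m$ is the order of this zero.
\item Otherwise, $m$ is the order of the zero of $\Im(v/v(x_0))$ at $x_0$.
\end{enumerate}
\end{defn}

The first two cases make up the hypothesis of \cite[Theorem 5.1]{CX}, where $m$ is denoted by $N+1$. A wave that is not a constant multiple of a real function has no antinodes at all.

We say that $A$ is \emph{H\"older continuous from inside} near $x_0$ if, almost everywhere in $D$ near $x_0$, it agrees with a H\"older continuous symmetric matrix function on $\RR^2$. Boundary values of $A$ are then those of this function.

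\subsection{Which singularities can fail to scatter?}

\begin{thm}[Conductivity singularity scattering]\label{thm:main}
Let $D$ be a Jordan domain and $x_0\in\partial D$. Suppose that $A(x)=A_0+O(|x-x_0|^\sigma)$ almost everywhere in $D$, for a constant matrix $A_0$ and some $\sigma>0$. Let $v$ be an incident field that is not scattered by $(A,c,D)$, or more generally let $(u,v)$ solve \eqref{eq:loc}. Assume one of the following:
\begin{enumerate}
\item[(i)] $A_0=a_0I$ with $a_0\ne1$, the point $x_0$ is not an antinode of $v$, and $m$ is the order of $v$ at $x_0$;
\item[(ii)] $(A_0-I)\nabla v(x_0)\ne0$, and $m=1$.
\end{enumerate}
Then $x_0$ is a corner of aperture $l\pi/m$ for some $l\in\{1,\dots,2m\}$. If $A$ is H\"older continuous from inside near $x_0$, the corner is of class $C^{1,\beta}$ for some $\beta>0$.
\end{thm}

\begin{proof}
We take $x_0=0$, and we shrink $B$ and decrease $\sigma$ whenever necessary. The coefficients are real, so we may replace $(u,v)$ by $(\Re(\lambda u),\Re(\lambda v))$ for a suitable $\lambda\in\CC$. We may therefore assume that $v$ is real and that one of two cases holds: either $m=1$ and $(A_0-I)\nabla v(0)\ne0$, or $m\ge2$, $A_0=a_0I$ with $a_0\ne1$, and $v$ has a zero of order $m$ at the origin. In the second case the leading Taylor polynomial of $v$ is harmonic, by the Helmholtz equation.

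In both cases the functions in Lemma~\ref{lem:id} satisfy
\[
Y=\nabla\Re(bx^m)+O(|x|^{m-1+\sigma}),\qquad|f|=k^2|cw+(c-1)v|\lesssim|w|+|x|^{m-1}
\]
with $b\ne0$. If $A$ is H\"older continuous from inside, then $Y=(A-I)\nabla v$ also satisfies \eqref{eq:Y}.

Let $\Phi$ be an orientation preserving $C^{1,\sigma}$ diffeomorphism of the plane with $\Phi(0)=0$. The change of variables $\Phi$ preserves the form of \eqref{eq:id}, with $A$, $Y$ and $f$ replaced by
\begin{equation}\label{eq:push}
\frac{\Phi'A\,\Phi'^{\,T}}{\det\Phi'},\qquad\frac{\Phi'Y}{\det\Phi'},\qquad\frac f{\det\Phi'},
\end{equation}
all composed with $\Phi^{-1}$. We first use $\Phi(x)=(\det A_0)^{1/4}A_0^{-1/2}x$, and then divide the identity by $(\det A_0)^{1/2}$. This map is the identity if $A_0$ is scalar. Otherwise $m=1$, the vector $Y(0)$ remains nonzero, and the apertures $\pi$ and $2\pi$ are preserved. Condition~\ref{cond} now holds. By \eqref{eq:exp},
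\[
\arg z(\zeta)=\arg b_0+(l/m)\arg\zeta+o(1),
\]
so the origin is a corner of aperture $l\pi/m$.

Suppose now that $A$ is H\"older continuous from inside. By the Korn--Lichtenstein theorem \cite{Chern}, the $C^{0,\sigma}$ metric $A^{-1}$ has isothermal coordinates of class $C^{1,\sigma}$ near the origin. In other words, there is a local $C^{1,\sigma}$ diffeomorphism $\Phi$ for which the first expression in \eqref{eq:push} is a scalar matrix. Since $A(0)=I$, we may normalize it so that $\Phi(0)=0$ and $\Phi'(0)=I$. Cutting off $\Phi(x)-x$ in a small disc turns it into a global diffeomorphism. This change of variables preserves Condition~\ref{cond}, the estimate \eqref{eq:Y} and the aperture. Proposition~\ref{prop:arcs} completes the proof.
\end{proof}

For a straight convex corner, case (i) contains \cite[Theorem 5.1]{CX}, without the Sobolev assumptions on the coefficients. To state the global consequences, let $\mathcal A$ be the class of inhomogeneities $(A,c,D)$ such that $A$ is H\"older continuous from inside near every point of $\partial D$, and $A=aI$ with $a\ne1$ on $\partial D$.

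\begin{cor}\label{cor:global}
Let $(A,c,D)\in\mathcal A$.
\begin{enumerate}
\item If an incident field with no antinode on $\partial D$ is not scattered, then $\partial D$ is a finite union of $C^{1,\beta}$ arcs that meet with apertures in $\pi\mathbb Q\cap(0,2\pi]$.
\item If an incident field whose gradient does not vanish on $\partial D$, such as a plane wave, is not scattered, then $\partial D$ is a $C^{1,\beta}$ curve apart from finitely many inward cusps.
\item If \eqref{eq:loc} has a solution, then $\partial D\cap B$ contains a $C^1$ arc. In particular, if some subarc of $\partial D$ contains no $C^1$ arc, then every incident field is scattered at every wave number.
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:main} and the compactness of $\partial D$. The third follows from the theorem if $\nabla v\neq0$ at some point of $\partial D\cap B$. Otherwise, let $j\ge1$ be the largest integer such that all derivatives of $v$ of orders $1,\dots,j$ vanish on $\partial D\cap B$. It exists because $v$ is analytic and nonconstant. The real or imaginary part of some derivative of order $j$ then vanishes on $\partial D\cap B$ and has a nonzero gradient at some point of this set. Near that point $\partial D$ lies in an analytic arc, and hence contains one.
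\end{proof}

By case (ii) of the theorem, the second assertion also holds for H\"older continuous anisotropic conductivities with $\det(A-I)\ne0$ on $\partial D$. Away from the cusps, the higher regularity theorem of \cite{CVX} can then be applied without its a priori $C^{1,\alpha}$ assumption.

\subsection{Are the exceptions necessary?}

The following observation is used in both constructions below. For a constant $a>0$, the function
\begin{equation}\label{eq:ansatz}
u=v+\frac{1-a}{a}\,W
\end{equation}
satisfies the transmission conditions $u=v$ and $a\partial_\nu u=\partial_\nu v$, provided that
\begin{equation}\label{eq:W}
W=0,\qquad\partial_\nu W=\partial_\nu v\qquad\text{on }\partial D .
\end{equation}
We write $x=|x|e^{\im\theta}$.

\begin{prop}\label{prop:all}
For all $m\ge1$ and $1\le l\le2m$ there is an inhomogeneity in $\mathcal A$, with coefficients smooth and positive in $D$, that has a corner of aperture $l\pi/m$ and does not scatter a wave of order $m$ at this corner.
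\end{prop}

\begin{proof}
Let $v=J_m(k|x|)\sin m\theta$. For $l<2m$ the example is known \cite{KSS1,KSS3}. Take the sector $0<\theta<l\pi/m$, $|x|<\rho$, with $J_m(k\rho)=0$, and put $A=aI$, $c=a$ and $u=v/a$ in it, for a constant $a\ne1$.

For $l=2m$, let $D$ be the image of the unit disc under $z(\zeta)=\rho(1+\zeta)^2$. This cardioid has an inward cusp at the origin. Choose $\rho$ so small that $v^2+|\nabla v|^2>0$ in $D$. By the Cauchy--Kovalevskaya theorem, the equation $\Delta\hat W+k^2|z'|^2\hat W=0$ has a solution near the unit circle with Cauchy data $(0,\partial_\nu(v\circ z))$. Cut it off inside the disc, put $W=\hat W\circ z^{-1}$, and define $u$ by \eqref{eq:ansatz}. The transmission conditions hold weakly, as one sees by integrating by parts on the disc.

The error $e=a(\Delta+k^2)u=(1-a)(\Delta+k^2)W$ belongs to $C_c^\infty(D)$. For $a$ close to one, $\psi=e/(u^2+|\nabla u|^2)$ is therefore smooth, compactly supported and small in $C^1$. A direct computation gives
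\[
\nabla\cdot\big((a-\psi u)\nabla u\big)+\big(k^2a-\psi u+\nabla\cdot(\psi\nabla u)\big)u=0\quad\text{in }D,
\]
and this equation defines the required coefficients.
\end{proof}

We now show that Theorem~\ref{thm:main} fails at antinodes, even for regular coefficients.

\begin{thm}[A non-scattering boundary point without a tangent cone]\label{thm:osc}
Let $k>0$, and let $a\ne1$ be a positive constant. There exist a Lipschitz Jordan domain $D$, a real Lipschitz function $c$ on $\overline D$, and a Herglotz wave $v$ with an antinode at $0\in\partial D$, such that the medium with coefficients $aI$ and $c$ in $D$ does not scatter $v$, and $D$ coincides near the origin with
\[
\mathcal S=\{x\ne0:\ |\theta|<\Theta(\log|x|)\}
\]
for a nonconstant periodic function $\Theta$. In particular, the origin is not a corner. If $a$ is close to one, then $c>0$.
\end{thm}

\begin{proof}
For $\mu\in\RR$ put
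\[
q(\theta)=\mu\Big(\frac{\cos2\theta}{\sqrt2}-\frac12\Big),\qquad Q(x)=|x|^2\big(1+q(\theta)\big).
\]
Then $Q$ is a quadratic form with $\Delta Q=4-2\mu$. Also $q(\pi/8)=0$ and $q'(\pi/8)=-\mu$. We first look for $\mu$, $\Theta$ and a function $N$ such that
\begin{equation}\label{eq:model}
\Delta N=4\ \text{ in }\mathcal S,\qquad N=Q,\quad\partial_\nu N=0\ \text{ on }\partial\mathcal S\setminus\{0\}.
\end{equation}
One solution is $\Theta=\pi/8$, $N=|x|^2$. We obtain others by a Hopf bifurcation argument (compare \cite{CR}) in the variable $s=\log|x|$.

Let $\TT=\RR/2\pi\mathbb Z$. Write $\Theta(s)=\pi/8+\eta(\tau s)$, with $\tau>0$ and $\eta$ small in $C^{5,1/2}(\TT)$, and write $N=e^{2s}(1+g(s,\theta))$. The first two conditions in \eqref{eq:model} become
\[
(\partial_s+2)^2g+\partial_\theta^2g=0\ \text{ for }|\theta|<\Theta(s),\qquad g=q(\Theta(s))\ \text{ for }\theta=\pm\Theta(s).
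\]
On functions of period $2\pi/\tau$ in $s$, this Dirichlet problem is coercive as long as $\Theta<\pi/4$. By Schauder theory \cite[Chapter 6]{GT}, it has a unique solution $g\in C^{5,1/2}$, which is even in $\theta$. In the coordinates $(\tau s,\theta/\Theta(s))$, the solution depends smoothly on $(\eta,\tau,\mu)$. The last condition in \eqref{eq:model} reads
\[
\mathcal F(\eta,\tau,\mu):=\big[g_\theta-\Theta'(s)\,(2+2g+g_s)\big]_{\theta=\Theta(s)}=0 .
\]
We regard $\mathcal F$ as a function of $y=\tau s$. It is then a smooth map into $C^{4,1/2}(\TT)$, with $\mathcal F(0,\tau,\mu)=0$.

Let $L_{\tau,\mu}$ be the derivative of $\mathcal F$ with respect to $\eta$ at $\eta=0$. The variation $\dot g$ of $g$ solves the same equation for $|\theta|<\pi/8$, with boundary values $-\mu\eta$. For $\mu\ne0$ we thus have
\begin{equation}\label{eq:oblique}
L_{\tau,\mu}\eta=\big[\dot g_\theta+(2/\mu)\dot g_s\big]_{\theta=\pi/8}.
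\end{equation}
Separation of variables shows that $L_{\tau,\mu}e^{\im ny}=\big(\mu M(n\tau)-2\im n\tau\big)e^{\im ny}$, where
\[
M(\tau)=(2+\im\tau)\tan\frac{(2+\im\tau)\pi}{8}=\frac{2-\tau\sinh(\pi\tau/4)+\im\big(\tau+2\sinh(\pi\tau/4)\big)}{\cosh(\pi\tau/4)} .
\]
The real part of $M$ has exactly two real zeros $\pm\tau_0$. They are simple, and $0<\tau_0<2$. Since $\tau_0<2$ and $\cosh-1<\sinh$ on the positive axis, we have $\Im M(\tau_0)>\tau_0$. Therefore
\[
\mu_0:=2\tau_0/\Im M(\tau_0)\in(0,2).
\]
The multiplier of $L=L_{\tau_0,\mu_0}$ vanishes for $n=\pm1$, and has modulus comparable to $1+|n|$ for all other $n$. So $L$ can be inverted in Sobolev spaces on functions without the modes $\pm1$. As \eqref{eq:oblique} is a regular oblique derivative condition for $\dot g$, Schauder theory shows that $L$ is an isomorphism between the subspaces of $C^{5,1/2}(\TT)$ and $C^{4,1/2}(\TT)$ formed by the functions without these modes.

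For $\chi$ in the first of these subspaces, define
\[
\mathcal G(\epsilon,\chi,\tau,\mu)=\epsilon^{-1}\mathcal F\big(\epsilon(\cos y+\chi),\tau,\mu\big).
\]
This map extends smoothly to $\epsilon=0$, where it equals $L_{\tau,\mu}(\cos y+\chi)$. It vanishes at $(0,0,\tau_0,\mu_0)$, and its derivative there in the last three variables is
\[
(\dot\chi,\dot\tau,\dot\mu)\mapsto L\dot\chi+\Re\Big[\big((\mu_0M'(\tau_0)-2\im)\dot\tau+M(\tau_0)\dot\mu\big)e^{\im y}\Big].
\]
This is an isomorphism, because $\Re M'(\tau_0)\ne0$ and $M(\tau_0)$ is nonzero and purely imaginary. By the implicit function theorem, for every small $\epsilon\ne0$ there is a solution of \eqref{eq:model} with $\Theta$ nonconstant and $0<\mu<2$. We fix one for which $\Theta$ is so close to $\pi/8$ in $C^1$ that $\partial\mathcal S$ is a Lipschitz graph.

We now build the medium. Let $\lambda=k^2/(4-2\mu)$. For a suitable real number $p$, the Herglotz wave $v=J_0(k|x|)+pJ_2(k|x|)\cos2\theta$ has the expansion
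\[
v=1-\lambda Q+v_4,
\]
where $v_4$ is analytic and $O(|x|^4)$. Choose a Jordan domain $D$ that coincides with $\mathcal S$ near the origin, is of class $C^5$ elsewhere, and is so small that $v>0$ on $\overline D$. Near the origin put $d=\Theta(\log|x|)^2-\theta^2$ and
\[
W=\lambda(N-Q)+W_1,\qquad W_1=d\,\frac{\nabla d\cdot\nabla v_4}{|\nabla d|^2+d^2/|x|^2}.
\]
The denominator is at least $(4\theta^2+d^2)/|x|^2\gtrsim|x|^{-2}$. Hence $|\nabla^jW_1|\lesssim|x|^{4-j}$ for $j\le3$. On the boundary we have $W_1=0$ and $\partial_\nu W_1=\partial_\nu v_4$. Together with \eqref{eq:model}, this shows that $W$ satisfies \eqref{eq:W} near the origin. Furthermore, $W$ has bounded second derivatives there, and $\Delta W=2\mu\lambda+\Delta W_1$ is Lipschitz.

Near any other boundary point, the function $d\,(\nabla d\cdot\nabla v)/|\nabla d|^2$ satisfies \eqref{eq:W}, where $d$ is now a $C^5$ defining function of $D$. A partition of unity produces $W\in W^{2,\infty}(D)$ that satisfies \eqref{eq:W} on $\partial D\setminus\{0\}$ and has a Lipschitz Laplacian. Define $u$ by \eqref{eq:ansatz}. If $a$ is close to one, then $u>0$ on $\overline D$. For general $a$ we achieve this by multiplying $W$ by a cutoff function that equals one near $\partial D$ and is supported where $W$ is small. Finally put
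\[
c=-\frac{a\Delta u}{k^2u}=\frac{av+(a-1)k^{-2}\Delta W}{u}.
\]
This function is Lipschitz on $\overline D$, and it is positive for $a$ close to one. The function equal to $u$ in $D$ and to $v$ outside solves \eqref{eq:scat}, so $v$ is not scattered.
\end{proof}

\begin{rem}\label{rem:sharp}
The other hypotheses of Theorem~\ref{thm:main} are also needed, as elementary examples in the spirit of \cite{CVX,CHLX} show. If $A=\operatorname{diag}(1,2)$ and $c=1$ in $D$, then $e^{\im kx_1}$ is not scattered by any $D$. So the condition in (ii) cannot be replaced by $A_0\ne I$ and $\nabla v(x_0)\ne0$.

Next let $A=aI$ and $c=a$ in $D$, with $a$ constant, and let $u=v=\cos kx_1$. This wave is not scattered by any union of segments that are parallel to the $x_1$-axis and have their endpoints on $\{kx_1\in\pi\mathbb Z\}$. Combs with infinitely many teeth are of this form, so simple connectivity cannot replace the Jordan property. The cylinders $(0,\pi/k)\times D'\subset\RR^3$ are also of this form, for every Jordan domain $D'$. Hence the theorem has no analogue in three dimensions without further assumptions.
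\end{rem}

\section{Applications to inverse scattering for inhomogeneous media}\label{applic}

For a Jordan domain $D$, let $\Sigma(D)$ be the set of boundary points that are not $C^{1,\beta}$ corners, for any $\beta>0$, with aperture in $\pi\mathbb Q\cap(0,2\pi]$. It contains, for example, all corners whose aperture is an irrational multiple of $\pi$, all outward cusps and all points without one-sided tangents.

\begin{thm}\label{thm:uni}
Let $(A_j,c_j,D_j)\in\mathcal A$, $j=1,2$, have the same far field pattern for one incident field $u^{\In}$.
\begin{enumerate}
\item If neither $\partial D_1$ nor $\partial D_2$ contains a $C^1$ arc, then $D_1=D_2$.
\item If $u^{\In}$ is a plane wave, and $\Sigma(D_j)$ has the same convex hull as $\overline{D_j}$ for $j=1,2$, then $\overline{D_1}$ and $\overline{D_2}$ have the same convex hull.
\end{enumerate}
\end{thm}

\begin{proof}
The total fields $u_1$ and $u_2$ agree on the unbounded component $\Omega$ of $\RR^2\setminus(\overline{D_1}\cup\overline{D_2})$, by Rellich's lemma. Suppose that $x_0\in\partial\Omega\setminus\overline{D_2}$. Then $x_0\in\partial D_1$. By the Schoenflies theorem, $x_0$ has a neighborhood $\mathcal U$, disjoint from $\overline{D_2}$, such that $\mathcal U\setminus\overline{D_1}$ is connected. This set meets $\Omega$ and is therefore contained in it. Moreover, $u_2$ does not vanish identically near $x_0$. Otherwise it would vanish outside $\overline{D_2}$, and $u^{\In}$ would be an entire radiating solution, hence zero. Thus $(u_1,u_2)$ solves \eqref{eq:loc} for the first medium in a small disc about $x_0$.

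If $D_1\ne D_2$, such a point exists after a possible exchange of the indices. Indeed, if $\partial\Omega\subset\overline{D_1}\cap\overline{D_2}$, then $\Omega$ is open and closed in each of the connected sets $\RR^2\setminus\overline{D_j}$, and so equals both. The first assertion now follows from the last part of Corollary~\ref{cor:global}.

For the second assertion, suppose that the convex hulls differ. After a possible exchange of the indices, some linear function has a larger maximum on $\overline{D_1}$ than on $\overline{D_2}$. By hypothesis, this maximum is attained at a point $x_0\in\Sigma(D_1)$, which then lies in $\partial\Omega\setminus\overline{D_2}$. For $\lambda\ne0$, the function $\Im(\lambda u_2)$ differs from $\Im(\lambda u^{\In})$ by a term that tends to zero at infinity. So it does not vanish identically outside $\overline{D_2}$, nor, by analyticity, near $x_0$. Hence $x_0$ is not an antinode of $u_2$, and Theorem~\ref{thm:main} gives $x_0\notin\Sigma(D_1)$. This is a contradiction.
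\end{proof}

\section{Conclusions}

For a planar inhomogeneity with an isotropic conductivity jump, the rational corners identified by Cakoni and Xiao, together with their reentrant versions and inward cusps, are the only singularities of a Jordan boundary that can fail to scatter, except at antinodes. All of them occur. At an antinode the potential contributes at the same order as the conductivity, and Theorem~\ref{thm:osc} shows that a tangent cone need not exist.

Three questions are not settled here. We do not classify the singularities at antinodes; in particular, our example has $c(0)\ne1$, and we do not know whether a similar one exists with $c\equiv1$. For an anisotropic limit $A_0$, we have not treated the critical points of the incident field. Finally, Remark~\ref{rem:sharp} shows that some a priori geometry is needed in three dimensions, and our method, which is planar, says nothing about conical points there.

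\end{document}
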